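\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\x}{\mathbb{X}}
\newcommand{\y}{\mathbb{Y}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\w}{\mathbb{W}}
\newcommand{\ii}{^{-1}}

\begin{document}
\title[On the closed problem of extending actions]
{On the closed problem of extending actions of compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ageev and Repov\v{s} which
solves Shchepin's problem on extending actions of compact groups.
The theory of tube structures and the transfinite gluing of local
solutions are replaced by an argument with two closed sets.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

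Let $G$ be a compact group and $p\colon\x\to X$ the orbit projection
of a $G$-space. Following \cite{AR}, we call a diagram
$\x\stackrel{p}{\to}X\stackrel{i}{\hookrightarrow}Y$
{\it admissible} when $i$ embeds $X$ in a hereditarily paracompact
space $Y$. The {\it problem of extending the action} (PEA) asks for a
$G$-space $\y$ with orbit space $Y$ and an equivariant embedding $j$
which complete the diagram to a commutative square
$$
\begin{array}{ccc}
\x & \stackrel{j}{\hookrightarrow} & \y\\
p\downarrow && \downarrow p\\
X & \stackrel{i}{\hookrightarrow} & Y.
\end{array}
$$
All spaces, $\y$ included, are required to be Hausdorff.

The {\it closed} PEA, in which $i$ is a closed embedding, is due to
E.\,V.~Shchepin. For metrizable spaces it amounts to the fact that
orbit spaces of equivariant absolute extensors are absolute extensors;
see \cite{Ag}, \cite[\S1]{AR} and \cite[\S6]{An2}. The general case
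was settled by Ageev and Repov\v{s} \cite[Theorem~1.4]{AR}.

\begin{thm}\label{main}
For every compact group $G$, every admissible diagram with a closed
embedding $i$ has a solution of the PEA.
\end{thm}

Our purpose is to give a simpler proof of this theorem. We obtain it
as the case $P=G$, $\z=Y$ of the following statement, which for Lie
groups $P$ is \cite[Theorem~6.1]{AR}.

\begin{thm}\label{rel}
Let $P$ be a closed normal subgroup of a compact group $G$, and let
$\x$ be a $G$-space. Suppose that $\x/P$ is a closed invariant
subspace of a $G/P$-space $\z$ with hereditarily paracompact orbit
space. Then $\x$ is a closed invariant subspace of a $G$-space $\w$
such that the inclusion $\x/P\subset\z$ extends to an equivariant
homeomorphism $\w/P\cong\z$.
\end{thm}

The proof in \cite{AR} is the only earlier one known to us in this
generality. It reduces the problem to a Lie group $P$ and solves it
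locally by induction on $P$. Most of its work goes into assembling the
local solutions. This is done by a transfinite construction of
neighborhoods subject to a stabilization condition, and each step of
the construction extends a {\it tube structure}, that is, a compatible
pair of maps to two homogeneous spaces \cite[\S\S4,~7]{AR}. The
extension of tube structures rests in turn on the equivariant local
softness of projections between homogeneous spaces of compact groups
\cite[Theorem~3.7]{AR}.

Two observations make all of this apparatus unnecessary. First, one
map to a homogeneous space is enough. We extend it first and only then
derive the second map from it, so that no lifting problem arises
(Lemma~\ref{local}). Second, we ask for a solution near a closed set
not only for the given action, but {\it for all its partial extensions
at once} (Definition~\ref{good}). Locally this stronger property comes
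for free, and it passes to a union of two sets by being applied twice.
An elementary lemma of Michael then makes it global.

The remaining steps follow \cite{AR}: the reduction to Lie groups, the
induction on $P$ by means of twisted products, and the constructions
in Lemmas~\ref{open} and~\ref{closed}. Induction over compact Lie
groups goes back to Palais \cite{Pal}. Our passage from local to
global is modeled on Hanner's theorem about open unions of
neighborhood extensors \cite{Ha,Mi}, whose equivariant form was
applied to orbit spaces by Antonyan \cite{An1,An2}. Every step is
proved below, and only textbook facts are quoted.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

Maps are continuous and $G$ is a compact group. We write $K<G$ for a
closed subgroup, $P\triangleleft G$ for a closed normal subgroup,
$G_x$ for a stabilizer and $\x^P$ for the set of $P$-fixed points.
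The orbit spaces of $\x,\z,\dots$ are $X,Z,\dots$, and the inverse
images in $\z$ of subsets $A,F,U\subset Z$ are
$\mathbb A,\mathbb F,\mathbb U$. A map is {\it perfect} if it is
closed and has compact fibers; it need not be onto. We use the
following standard facts (see \cite[Chapters 0--II]{Br} and
\cite[\S\S3.7,~5.1]{En}).

\begin{enumerate}
\item[(1)] Orbit spaces are Hausdorff, orbit projections are open and
perfect, and the action $G\times\x\to\x$ is a closed map.

\item[(2)] For $K<G$ and a $K$-space $\mathbb S$, the {\it twisted
product} $G\times_K\mathbb S$ is the orbit space of $G\times\mathbb S$
under $k(g,s)=(gk\ii,ks)$, with $G$ acting on the first factor. If
$\varphi\colon\x\to G/K$ is a $G$-map and $\mathbb S=\varphi\ii(eK)$,
then $[g,s]\mapsto gs$ is a $G$-homeomorphism
$G\times_K\mathbb S\cong\x$, and $\mathbb S/K\cong X$.

\item[(3)] Products of perfect maps are perfect. If $q\circ j$ is
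perfect, then so is $j$. A space which admits a perfect map into a
paracompact space is paracompact, hence normal.

\item[(4)] (Peter--Weyl) Every neighborhood of $e\in G$ contains a
subgroup $N\triangleleft G$ such that $G/N$ is a Lie group. Every
coset space of a compact Lie group is equivariantly homeomorphic to an
orbit of an orthogonal representation on some $\mathbb R^n$.
\end{enumerate}

\begin{lem}\label{michael}{\rm (Michael \cite{Mi})}
Let $\mathcal G$ be an open cover of a paracompact space $Z$ which is
closed under taking {\rm (a)} open subsets, {\rm (b)} unions of
pairwise disjoint families, and {\rm (c)} unions of two sets. Then
$Z\in\mathcal G$.
\end{lem}

\begin{proof}
The cover $\mathcal G$ has a $\sigma$-discrete open refinement, so $Z$
is the union of a sequence $U_1\subset U_2\subset\cdots$ of members of
$\mathcal G$. Take a locally finite partition of unity $\{\lambda_n\}$
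with $\lambda_n=0$ outside $U_n$, and put $h=\sum n\lambda_n$. Outside
$U_n$ we have $h\ge n+1$, so $V_n=h\ii(n-1,n+1)\subset U_n$ belongs to
$\mathcal G$. The sets $V_n$ cover $Z$, and those with $n$ of the same
parity are pairwise disjoint. Apply (b) and (c).
\end{proof}

\subsection{$P$-admissible maps}
Let $P\triangleleft G$. By a {\it $P$-orbit projection} we mean an
equivariant quotient map whose fibers are the $P$-orbits. It is open
and perfect by (1).

\begin{defi}
A $G$-map $f\colon\x\to\z$ is called $P$-admissible if $P$ acts
trivially on $\z$, the space $Z$ is hereditarily paracompact, $f$ is
closed, and each nonempty fiber of $f$ is a $P$-orbit.
\end{defi}

Thus $f$ is a $P$-orbit projection followed by a closed embedding, and
we regard $X$ as a closed subspace of $Z$. By (3), both $\x$ and $\z$
are normal.

An {\it extension} of $f$ is a $P$-admissible map $f'\colon\x'\to\z$
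together with an injective $G$-map $j\colon\x\to\x'$ such that
$f'\circ j=f$. By (3), $j$ is a closed embedding, and we treat it as
an inclusion. Since nonempty fibers are $P$-orbits, an extension adds
no points over $X$:
\begin{enumerate}
\item[(5)] $(f')\ii(\mathbb A)=f\ii(\mathbb A)$ for every $A\subset X$.
\end{enumerate}
A {\it solution} for $f$ is a surjective extension.
Theorem~\ref{rel} says precisely that every $P$-admissible map has a
solution.

For any $U\subset Z$ the restriction
$f_U\colon f\ii(\mathbb U)\to\mathbb U$ is again $P$-admissible. We say
that $f$ is {\it solvable over $U$} if $f_U$ has a solution. This
property passes to subsets of $U$, and it holds whenever the image of
some extension of $f$ contains $\mathbb U$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extensor subgroups}

A subgroup $K<G$ is an {\it extensor subgroup} if it contains some
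$N\triangleleft G$ for which $G/N$ is a Lie group. Any larger closed
subgroup is then an extensor subgroup too. We need two well-known
facts; the argument is that of Gleason and Palais (see \cite{Pal}).

\begin{lem}\label{ane}
Let $K<G$ be an extensor subgroup. Every $G$-map into $G/K$ defined on
a closed invariant subset of a normal $G$-space $\x$ extends to a
$G$-map on an invariant open neighborhood of this subset.
\end{lem}

\begin{proof}
By (4), identify $G/K$ with an orbit of an orthogonal representation
of $G/N$ on $\mathbb R^n$. This orbit is a compact smooth submanifold,
so the nearest point map $r$ retracts an open
$\varepsilon$-neighborhood $O$ onto it equivariantly. Extend the given
map to $\theta\colon\x\to\mathbb R^n$ by the Tietze theorem. The Haar
average $\bar\theta(x)=\int_G g\ii\theta(gx)\,dg$ is an equivariant
extension, and we take $r\circ\bar\theta$ on $\bar\theta\ii(O)$.
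\end{proof}

\begin{lem}\label{slice}
Let $P\triangleleft G$, let $\x$ be a normal $G$-space and
$x\in\x\setminus\x^P$. Then some invariant open neighborhood of $x$
admits a $G$-map into $G/K$, where $K$ is an extensor subgroup and
$P\not\subset K$.
\end{lem}

\begin{proof}
Pick $a\in P\setminus G_x$. The closed set $G_xa$ misses $e$, so by
(4) it misses some $N\triangleleft G$ with $G/N$ a Lie group. Then
$K=G_xN$ is an extensor subgroup and $a\notin K$. Apply
Lemma~\ref{ane} to the map $gx\mapsto gK$ on the orbit of $x$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extensions of $P$-admissible maps}

The essential case of Theorem~\ref{rel} is the following one.

\begin{thm}\label{lie}
If $P\triangleleft G$ is a Lie group, then every $P$-admissible map
has a solution.
\end{thm}

We prove it in the next section. Here we describe two ways of
enlarging an arbitrary $P$-admissible map $f\colon\x\to\z$ (compare
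\cite[6.2--6.5]{AR}), and then reduce Theorem~\ref{rel} to
Theorem~\ref{lie}.

\begin{lem}\label{open}
Let $U\subset Z$ be open and $\x\setminus\x^P\subset f\ii(\mathbb U)$.
If $f$ is solvable over $U$, then $f$ has a solution.
\end{lem}

\begin{proof}
Let $q\colon\mathbb V\to\mathbb U$ be a solution for $f_U$. Consider
the $G$-set $\w=\mathbb V\sqcup(\z\setminus\mathbb U)$ and the
surjection $\hat f=q\sqcup\operatorname{Id}\colon\w\to\z$, whose fibers
are the $P$-orbits. As a base of $\w$ take the open subsets of
$\mathbb V$ and the sets $\hat f\ii(O)$ with $O$ open in $\z$. Sets of
both kinds have open inverse images under the action. Two distinct
points either lie in $\mathbb V$ or have distinct images in $\z$, so
$\w$ is Hausdorff. The map $\hat f$ is continuous and open, hence it is
a $P$-orbit projection.

Define $j\colon\x\to\w$ as the inclusion into $\mathbb V$ on the open
set $f\ii(\mathbb U)$, and as $f$ elsewhere. Then $j$ is equivariant,
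$\hat f\circ j=f$, and basic sets of both kinds have open inverse
images under $j$. Outside $f\ii(\mathbb U)$ all $P$-orbits are points,
so $j$ is injective.
\end{proof}

\begin{lem}\label{closed}
If $f$ is solvable over a closed set $F\subset Z$, then $f$ has an
extension with image $f(\x)\cup\mathbb F$.
\end{lem}

\begin{proof}
Let $q\colon\mathbb V\to\mathbb F$ be a solution for $f_F$. Glue $\x$
and $\mathbb V$ along their common closed invariant subspace
$f\ii(\mathbb F)$. Both are closed subspaces of the resulting space
$\x'$. Hence the action on $\x'$ is continuous, the map $f'=f\cup q$ is
continuous and closed, and the diagonal of $\x'$ is closed, being the
union of the diagonals of $\x$ and $\mathbb V$. The fibers of $f'$ are
those of $q$ over $\mathbb F$ and those of $f$ elsewhere.
\end{proof}

The reduction uses a Lie series of Pontryagin \cite{Ptr}, as in
\cite[Proposition~6.6]{AR}.

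\begin{prop}\label{red}
Theorem~\ref{lie} implies Theorem~\ref{rel}, and hence
Theorem~\ref{main}.
\end{prop}

\begin{proof}
Let $f\colon\x\to\z$ be $P$-admissible. List the closed normal
subgroups of $G$ with Lie quotient as $\{N_\beta\}_{\beta<\tau}$, and
put $P_\alpha=P\cap\bigcap_{\beta<\alpha}N_\beta$. Then $P_0=P$,
$P_\tau=\{e\}$ by (4), and $P_\alpha/P_{\alpha+1}$ is a Lie group, as it
embeds in $G/N_\alpha$. Starting from $f_0=f$, we construct
$P_\alpha$-admissible maps $f_\alpha\colon\x\to\w_\alpha$ and an inverse
system of $P_\beta$-orbit projections
$q^\alpha_\beta\colon\w_\alpha\to\w_\beta$, $\beta\le\alpha\le\tau$, with
$q^\alpha_\beta\circ f_\alpha=f_\beta$. Then $f_\tau$ is injective, and
$q^\tau_0$ is a solution for $f$.

The map $\x/P_{\alpha+1}\to\w_\alpha$ induced by $f_\alpha$ is a
$P_\alpha/P_{\alpha+1}$-admissible map of $G/P_{\alpha+1}$-spaces. Let
$q^{\alpha+1}_\alpha\colon\w_{\alpha+1}\to\w_\alpha$ be a solution for it,
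given by Theorem~\ref{lie}, and let $f_{\alpha+1}$ be the composition
$\x\to\x/P_{\alpha+1}\subset\w_{\alpha+1}$. (All these solutions have
cardinality at most $|G\times Z|$, so they can be chosen from a fixed
set.)

For a limit ordinal $\alpha$ put
$\w_\alpha=\varprojlim_{\beta<\alpha}\w_\beta$ and
$f_\alpha=(f_\beta)_{\beta<\alpha}$. The bonding maps are open
surjections with compact fibers, so the limit projections
$q^\alpha_\beta$ are surjective and open. If two threads $w,w'$ satisfy
$w_\beta=w'_\beta$, then the nonempty compact sets
$\{a\in P_\beta\mid aw_\gamma=w'_\gamma\}$, $\beta\le\gamma<\alpha$,
decrease, and therefore $w'\in P_\beta w$. Thus $q^\alpha_\beta$ is a
$P_\beta$-orbit projection; in particular, $\w_\alpha/G=Z$. The group
$P_\alpha$ acts trivially on $\w_\alpha$. The map $f_\alpha$ is perfect
by (3), and its fiber through $x$ is
$\bigcap_{\beta<\alpha}P_\beta x=P_\alpha x$, again by compactness. So
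$f_\alpha$ is $P_\alpha$-admissible.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{lie}}

If $P=\{e\}$, the identity map of $\z$ is a solution. A proper closed
subgroup of $P$ has either smaller dimension, or the same dimension
and fewer components. By induction we may therefore assume the theorem
for all such subgroups, whatever the ambient compact group.

Throughout this section a {\it slice map} means a $G$-map into some
$G/K$, where $K$ is an extensor subgroup and $P\not\subset K$.

\begin{lem}\label{local}
Let $f\colon\x\to\z$ be $P$-admissible and let $A\subset X$ be closed.
If $f\ii(\mathbb A)$ admits a slice map, then $f$ is solvable over a
neighborhood of $A$ in $Z$.
\end{lem}

\begin{proof}
We are free to replace $f$ by $f_U$, where $U\supset A$ is open in $Z$.
So by Lemma~\ref{ane} we may assume that there is a slice map
$\varphi\colon\x\to G/K$. Its composition with $G/K\to G/KP$ is
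constant on $P$-orbits, and hence equals $\psi\circ f$ for a $G$-map
$\psi\colon f(\x)\to G/KP$. Since $f(\x)$ is closed, Lemma~\ref{ane}
allows us to assume that $\psi$ is defined on all of $\z$.

Put $\mathbb S=\varphi\ii(eK)$, $\mathbb T=\psi\ii(eKP)$ and
$Q=K\cap P$. As $P$ acts trivially on $\mathbb T$, we have
$\mathbb T/K=\mathbb T/KP\cong Z$ by (2). The restriction
$\mathbb S\to\mathbb T$ of $f$ is closed, and its fiber through $s$ is
$Ps\cap\mathbb S=Qs$. So it is a $Q$-admissible map of $K$-spaces.
Since $Q\ne P$, it has a solution $q\colon\mathbb S'\to\mathbb T$. We
claim that
$$
\hat f\colon G\times_K\mathbb S'\to\z,\qquad \hat f[g,s]=g\,q(s),
$$
is a solution for $f$. It agrees with $f$ on
$\x\cong G\times_K\mathbb S\subset G\times_K\mathbb S'$. It is closed
and onto, because both maps
$G\times\mathbb S'\to G\times\mathbb T\to\z$ are so by (1)--(3).

It remains to see that the fibers are $P$-orbits. Since $P$ is normal,
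it suffices to consider the fiber over a point $t=q(s)$ of
$\mathbb T$. This fiber contains $P[e,s]$. Conversely, let
$g\,q(s')=t$. Applying $\psi$, we get $g=ak$ with $a\in P$ and
$k\in K$. Then $q(ks')=t$, so $ks'\in Qs$ and
$[g,s']=a[e,ks']\in P[e,s]$.
\end{proof}

Now fix a $P$-admissible map $f\colon\x\to\z$. Call an open set
$U\subset Z$ {\it small} if $f\ii(\mathbb U)$ admits a slice map. By
Lemmas~\ref{slice} and~\ref{open}, it is enough to prove that $f$ is
solvable over the union of all small sets. We may therefore assume
that {\it the small sets cover $Z$}. (This is where the paracompactness
of $Z$ has to be hereditary.)

\begin{defi}\label{good}
An open set $U\subset Z$ is called good if, for every closed subset
$A$ of $Z$ contained in $U\cap X$, every extension $f'$ of $f$ is
solvable over some neighborhood of $A$ in $Z$.
\end{defi}

\begin{lem}\label{global}
The space $Z$ is good.
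\end{lem}

\begin{proof}
Small sets are good: by (5) the set
$(f')\ii(\mathbb A)=f\ii(\mathbb A)$ admits a slice map, and
Lemma~\ref{local} applies to $f'$. So the good sets cover $Z$, and we
check the conditions of Lemma~\ref{michael}. Condition (a) is clear.
In the other two, let $U$ be the union in question, and let $A$ and
$f'$ be as in Definition~\ref{good}.

(b) Let $U$ be the union of pairwise disjoint good sets $U_\mu$. Each
$A\cap U_\mu$ is closed, so $f'$ is solvable over an open set $O_\mu$
with $A\cap U_\mu\subset O_\mu\subset U_\mu$. The topological sum of
these solutions is a solution over $\bigcup O_\mu$.

(c) Let $U=U_1\cup U_2$ with $U_1,U_2$ good. By normality,
$A=A_1\cup A_2$ with closed sets $A_k\subset U_k$. Since $U_1$ is good
and $Z$ is normal, $f'$ is solvable over a closed neighborhood $F_1$
of $A_1$. By Lemma~\ref{closed}, it has an extension $f''$ whose image
contains $\mathbb F_1$. But $f''$ is again an extension of $f$, and
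$U_2$ is good. In the same way, then, $f''$ has an extension whose
image also contains $\mathbb F_2$, for a closed neighborhood $F_2$ of
$A_2$. Hence $f'$ is solvable over the neighborhood $F_1\cup F_2$
of~$A$.
\end{proof}

Taking $A=X$ and $f'=f$, we see that $f$ is solvable over an open
neighborhood of $X$. By Lemma~\ref{open}, $f$ has a solution. This
proves Theorem~\ref{lie}, and with it Theorems~\ref{rel}
and~\ref{main}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
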